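\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\cc}{{\rm c}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Critical points of plane polynomials on two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex polynomial of degree $d$ in two variables has at most $\frac{3+\sqrt5}{6}d^2$ isolated critical points on any two levels. In particular, Chmutov's upper bound $\frac78d^2$ is not asymptotically sharp. No assumption is made on the other critical points or on the behaviour at infinity. As an application, we lower the known bound for the number of nodes of a surface in separated variables.

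Chmutov's conjecture that the optimal constant is $\frac56$ remains open.
\end{abstract}

\maketitle

All critical points of a Chebyshev polynomial lie on two levels. In two variables and in large degree this cannot happen for a polynomial with the maximal number $(d-1)^2$ of critical points, and one is led to ask how many of them two levels can hold. The question matters for nodal surfaces. If $f\in\CC[x,y]$ has degree $d$ and $\delta$ Morse points on the levels $\pm1$, and if $T_d$ is the Chebyshev polynomial, then the surface $f(x,y)=T_d(z)$ has about $\delta d/2$ nodes.

Chmutov \cite{Ch1} observed that the folding polynomials of the root system $A_2$ have about $\frac12d^2$ Morse points on one level and $\frac13d^2$ on another. This gives his surfaces with asymptotically $\frac5{12}d^3$ nodes. In \cite{Ch2} he proved the asymptotic upper bound $\frac78d^2$ for two levels and conjectured that $\frac56d^2$ is the truth. Breske, Labs, and van Straten \cite[\S2]{BLS} verified the conjecture for real simple line arrangements. We know of no improvement in the literature of either constant for arbitrary polynomials.

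\subsection{} For $f\in\CC[x,y]$ and $c\in\CC$ we denote by $\delta(f,c)$ the number of isolated critical points of $f$ with critical value $c$. They are counted without multiplicities and are allowed to be degenerate.

\begin{thm}\label{thm:main}
Let $f\in\CC[x,y]$ be a polynomial of degree $d$ and let $c_1\ne c_2$. Then
$$\delta(f,c_1)+\delta(f,c_2)\leq\frac{3+\sqrt5}{6}\,d^2.$$
\end{thm}

The constant is $0.8726\ldots$. So the theorem decides that $\frac78=0.875$ is not optimal, but it closes only a small part of the gap to $\frac56$ and does not settle the conjecture. It is one member of a family of inequalities.

\begin{thm}\label{thm:weights}
Let $f\in\CC[x,y]$ be a polynomial of degree $d$ and let $c_1\ne c_2$. For all real numbers $\alpha_1,\alpha_2\in[0,1]$ with $\alpha_1+\alpha_2\geq1$ one has
$$3\sum_{i=1}^2\alpha_i(2-\alpha_i)\,\delta(f,c_i)\leq(1+\alpha_1+\alpha_2)\,d^2.$$
\end{thm}

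The weights $\alpha_1=\alpha_2=\frac23$ give back Chmutov's constant $\frac78$, while the weights $\alpha_1=\alpha_2=\frac12(\sqrt5-1)$ give Theorem \ref{thm:main}. Note that $f$ may have curves of critical points and that its leading form is arbitrary.

\subsection{} We record two consequences. In the first, Chmutov's bound leads to the constant $\frac7{16}=0.4375$, and in the second to $\frac38=0.375$.

\begin{cor}\label{cor:appl}
{\rm (i)} Let $f\in\CC[x,y]$ and $g\in\CC[z]$ be non-constant of degree at most $d$. Then the number of isolated singular points of the surface $f(x,y)=g(z)$ in $\CC^3$ is at most
$$\frac{3+\sqrt5}{12}\,d^3=0.4363\ldots\cdot d^3.$$

\noindent
{\rm (ii)} Let $f$ be the equation of $d$ lines in $\CC^2$, no two parallel and no three concurrent. Then for every $c\ne0$
$$\delta(f,c)\leq\frac{4+\sqrt7}{18}\,d^2+d=0.3692\ldots\cdot d^2+d.$$
\end{cor}

\subsection{} The one deep result we use is Miyaoka's inequality for rank two subsheaves of a logarithmic cotangent bundle \cite{Mi1}. The method of attaching a rational weight to a curve and optimizing over the weight is taken from the work of Langer \cite{La} and Miyaoka \cite{Mi2}. What makes it effective here is that the sum of the two weights is allowed to exceed one. In this range, and for large $d$, the pair formed by $\PP^2$ and the two weighted level curves is not log canonical. We therefore work with the sheaf generated by $\dd x$, $\dd y$, and a fractional multiple of $\dd f$. Its Chern numbers can be estimated without knowing anything about $f$ at infinity. See \ref{sec:compare} for a comparison.

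The sheaf is constructed in Section \ref{sec:bundle} and its Chern numbers are estimated in Section \ref{sec:chern}. The theorems and the corollary are deduced in Section \ref{sec:proofs}.

\section{A bundle of logarithmic forms}\label{sec:bundle}

In this section and the next we fix a polynomial $f$ of degree $d\geq2$, two values $c_1\ne c_2$, and rational weights
$$\alpha_i=a_i/r\quad\text{with}\quad0<a_i<r\quad\text{and}\quad\alpha\coloneqq\alpha_1+\alpha_2\geq1.$$
Let $\Sigma_i$ be the set of Morse points on the level $c_i$ and let $\Theta_i$ be the set of the other isolated critical points on this level. Thus, $\delta(f,c_i)=|\Sigma_i|+|\Theta_i|$. We put $\Sigma\coloneqq\Sigma_1\cup\Sigma_2$ and $\Theta\coloneqq\Theta_1\cup\Theta_2$.

\subsection{}\label{sec:cover} We begin with a cover on which the fractional powers that we need exist.

\begin{lem}\label{lem:cover}
There exist a normal projective surface $W$ and a surjective morphism $\pi\colon W\to\PP^2$ with the following properties.
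\begin{enumerate}
\item[{\rm (i)}] The polynomial $f$ extends to a morphism $\varphi\colon W\to\PP^1$, and $f-c_i=\tau_i^r$ for rational functions $\tau_1,\tau_2$ on $W$.
\item[{\rm (ii)}] The morphism $\pi$ is finite over a neighbourhood of $\Sigma$, and $W$ is smooth outside the finite set $S\coloneqq\pi^{-1}(\Sigma)$.
\item[{\rm (iii)}] For every $w\in S$ over $q\in\Sigma_i$ there are holomorphic coordinates $\xi,\eta$ centred at $q$ with $f-c_i=\xi\eta$, and regular functions $u,v$ at $w$ with $\xi=u^r$ and $\eta=v^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\in\Sigma_i$. In suitable affine coordinates centred at $q$ we can write
$$f-c_i=g_{11}x^2+2g_{12}xy+g_{22}y^2$$
with polynomials $g_{jk}$ such that neither $g_{11}$ nor $g_{12}^2-g_{11}g_{22}$ vanishes at $q$. For either branch $h$ of the square root of $g_{12}^2-g_{11}g_{22}$, the functions
$$\xi=g_{11}x+(g_{12}+h)y\quad\text{and}\quad\eta=x+(g_{12}-h)y/g_{11}$$
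are local coordinates with $\xi\eta=f-c_i$.

Choose a finite extension $K$ of $\CC(x,y)$ that contains $r$-th roots of $f-c_1$ and $f-c_2$ and, for every $q\in\Sigma$, such a square root $h$ together with $r$-th roots $u,v$ of $\xi,\eta$. Consider the normalization of $\PP^2$ in $K$. The functions $h,u,v$ are integral over the local ring of $q$ and so are regular at all points above $q$. Near each of these points $h$ is the pull-back of one of the two branches. This gives (iii). To obtain $W$, resolve the singular points not lying over $\Sigma$ and then the indeterminacies of $f$, which lie over the line at infinity.
\end{proof}

Let $N$ be the degree of $\pi$. We use the following Cartier divisors on $W$: the pull-back $L$ of the line at infinity, the fibre $\Phi\coloneqq\varphi^\ast(\infty)$, the divisor of zeros $G_i$ of $\tau_i$, and $A\coloneqq a_1G_1+a_2G_2$. Both $L$ and $\Phi$ are nef, and $\Phi\leq dL$, because $f$ has degree $d$. Hence,
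\begin{equation}\label{eqn:numbers}
L^2=N,\qquad\Phi^2=0,\qquad L\cdot\Phi\leq dN,\qquad A\equiv\alpha\Phi.
\end{equation}

\subsection{}\label{sec:relation} Consider the rank three bundle
$$\kn\coloneqq\ko_W(-L)\oplus\ko_W(-L)\oplus\ko_W(A-\Phi),$$
whose local sections we view as triples of rational functions. It maps to the sheaf of rational one-forms by
$$\omega\colon(g_1,g_2,g_3)\longmapsto g_1\,\dd x+g_2\,\dd y+g_3\,\dd f.$$
At the generic point the kernel of $\omega$ is spanned by $s\coloneqq(f_x,f_y,-1)$. As the partial derivatives have degree at most $d-1$ and $dL+A-\Phi$ is effective, $s$ is a global section of $\kn(dL)$. Over a neighbourhood of a point of the affine curve $f=c_i$, its zero scheme is defined by the ideal
\begin{equation}\label{eqn:ideal}
(f_x,f_y,\tau_i^{a_i}).
\end{equation}
In particular, the points of $S$ are isolated zeros of $s$.

We blow up $W$ further, away from $S$, until the zero scheme of $s$ in $W\setminus S$ is an effective divisor $B$, possibly zero. The properties in Lemma \ref{lem:cover} are preserved and we keep the notation. The closure of $B$ does not meet $S$. Put
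$$M\coloneqq dL-B.$$
Then $s$ defines a map $\ko_W(-M)\to\kn$, which on $W\setminus S$ is the inclusion of a subbundle and identifies $\ko_W(-M)$ with $\ker(\omega)$. By normality, the identification holds on all of $W$. Moreover, $f_x$ and $f_y$ are sections of $\ko_W(M-L)$ and not both zero. Therefore,
\begin{equation}\label{eqn:ML}
N\leq M\cdot L\leq dN.
\end{equation}

\subsection{}\label{sec:hull} Let $\kf$ be the reflexive hull of $\omega(\kn)$. It differs from $\omega(\kn)$ only over the Morse points, and this is where they enter the computation.

\begin{prop}\label{prop:hull}
The sheaf $\kf$ is locally free of rank two and there is an exact sequence
\begin{equation}\label{eqn:seq}
0\longrightarrow\ko_W(-M)\longrightarrow\kn\longrightarrow\kf\longrightarrow\kt\longrightarrow0,
\end{equation}
where $\kt$ is supported on $S$ and has length
$$\ell=N\sum_{i=1}^2\alpha_i(2-\alpha_i)\,|\Sigma_i|.$$
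\end{prop}

\begin{proof}
Outside $S$ the sheaf $\omega(\kn)$ is locally free by \ref{sec:relation}. Let $w\in S$ be a point over $q\in\Sigma_i$, write $a=a_i$, and use the functions of Lemma \ref{lem:cover}, (iii). We may compute in the analytic local ring at $w$. There $A$ has the equation $(uv)^a$, and $\dd x,\dd y$ generate the same module as $\dd\xi,\dd\eta$. In terms of
$$e_1\coloneqq u^{-a}\,\dd\xi\quad\text{and}\quad e_2\coloneqq v^{-a}\,\dd\eta,$$
the module $\omega(\kn)$ is thus generated by
$$\dd\xi=u^ae_1,\qquad\dd\eta=v^ae_2,\qquad(uv)^{-a}\,\dd f=v^{r-a}e_1+u^{r-a}e_2.$$

Let $T$ be the cokernel of the matrix
$$\begin{pmatrix}u^a&0&v^{r-a}\\0&v^a&u^{r-a}\end{pmatrix}$$
over the ring $R=\CC\{u,v\}$. The submodule of $T$ generated by the second basis vector is $R/(u^r,v^a)$, and the quotient by it is $R/(u^a,v^{r-a})$. So $T$ has length
$$ar+a(r-a)=r^2\alpha_i(2-\alpha_i).$$
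Since a normal surface is Cohen--Macaulay, the finite map $(u,v)\colon(W,w)\to(\CC^2,0)$ is flat. Its degree is $\deg_w(\pi)/r^2$. Hence, $\omega(\kn)$ has finite colength $\alpha_i(2-\alpha_i)\deg_w(\pi)$ in the free module with basis $e_1,e_2$, which therefore is the reflexive hull. It remains to note that the local degrees of $\pi$ at the points over $q$ add up to $N$.
\end{proof}

\subsection{}\label{sec:log} Choose a resolution $\rho\colon Z\to W$ such that the support $D$ of $\rho^\ast(L+G_1+G_2)$ has simple normal crossings. Then
$$\rho^\ast\kf\subset\Omega_Z^1(\log D).$$

\begin{proof}
It suffices to check that local generators of $\kf$ pull back to logarithmic forms, for the resulting map of locally free sheaves is generically an isomorphism.

If $\lambda$ is a local equation of $L$, then $\lambda x$ is regular and $\lambda\,\dd x=\dd(\lambda x)-\lambda x\,\dd\log\lambda$ is logarithmic. The same applies to $\lambda\,\dd y$. The image of the third summand of $\kn$ is generated by $\dd\log f$ near $\Phi$, whose support is contained in that of $L$. It is generated by $\tau_i^{r-a_i}\,\dd\log(f-c_i)$ near $G_i$ and by the regular form $\dd f$ elsewhere. Finally, at a point of $S$ we have $e_1=u^{r-a}\,\dd\log\xi$ and $e_2=v^{r-a}\,\dd\log\eta$, and the zeros of $\xi$ and $\eta$ lie on $G_i$.
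\end{proof}

\section{Chern numbers}\label{sec:chern}

The aim of this section is to bound $3\cc_2(\kf)-\cc_1^2(\kf)$ from both sides. All Chern numbers and intersection numbers can be computed on $Z$.

\subsection{}\label{sec:RR} One has $\cc_1(\kf)\equiv M-2L+(\alpha-1)\Phi$ and
\begin{equation}\label{eqn:defect}
3\cc_2(\kf)-\cc_1^2(\kf)=2M^2-2M\cdot L-L^2+(\alpha-1)\,\Phi\cdot(M-2L)-3\ell.
\end{equation}

\begin{proof}
By (\ref{eqn:seq}), the line bundles $\det\kf$ and $(\det\kn)(M)$ are isomorphic outside $S$ and hence everywhere. This proves the first assertion.

The virtual bundle $[\kf]-[\kn]+[\ko_W(-M)]$ thus has rank zero, trivial determinant, and Euler characteristic $\ell$. Pull-back to $Z$ changes the Euler characteristic of a vector bundle by a fixed multiple of its rank, by the projection formula. So the Riemann--Roch theorem on $Z$ shows that the second Chern character of the virtual bundle is $\ell$. As $(A-\Phi)^2=0$, this reads
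$$\ch_2(\kf)=L^2-\tfrac12M^2+\ell.$$
Now use $3\cc_2-\cc_1^2=\frac12\cc_1^2-3\ch_2$ and $\Phi^2=0$.
\end{proof}

\subsection{}\label{sec:degenerate} The degenerate critical points contribute to (\ref{eqn:defect}) through the term $M^2$. For $q\in\Theta$ let $B_q$ be the part of $B$ contracted to $q$. As $q$ is an isolated critical point, (\ref{eqn:ideal}) shows that $B_q$ is disjoint from $B-B_q$. The next lemma says that such a point counts at least as much as a Morse point. Its proof uses Teissier's computation of orders along a polar curve \cite{Te}.

\begin{lem}\label{lem:degenerate}
For every $q\in\Theta_i$ one has $-2B_q^2\geq3\alpha_i(2-\alpha_i)N$.
\end{lem}

\begin{proof}
We work over a small neighbourhood of $q$, where $W$ is smooth and $\ko_W(-B_q)$ is generated by $f_x$, $f_y$, and $\tau_i^{a_i}$. Choose general affine coordinates centred at $q$. This does not change the ideal $(f_x,f_y)$ and ensures that $\ord_E(f_x)\leq\ord_E(f_y)$ for all curves $E\subset\pi^{-1}(q)$. Write
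$$\dv(\pi^\ast f_x)=B_q+B'+\Gamma$$
with effective divisors $B'$ and $\Gamma$, such that $B'$ is contracted to $q$ and no component of $\Gamma$ is.

Along a component $E$ of $B'$ both $f_x$ and $f_y$ vanish as sections of $\ko_W(-B_q)$. Hence, the third generator trivializes this line bundle on $E$ and $B_q\cdot E=0$. As the compact divisor $B_q$ has intersection number zero with a principal divisor, we find
$$-B_q^2=B_q\cdot\Gamma.$$

Let $\gamma_1,\ldots,\gamma_k$ be the branches of the curve $f_x=0$ at $q$, repeated according to their multiplicities in $\dv(f_x)$. Put
$$m_j\coloneqq\ord_{\gamma_j}(f_y)\quad\text{and}\quad n_j\coloneqq\min\{\ord_{\gamma_j}(x),\ord_{\gamma_j}(y)\}.$$
Then $m_j\geq n_j\geq1$, and $\sum m_j\geq2$, for this sum is the Milnor number of $q$. On $\gamma_j$ we have $\dd f=f_y\,\dd y$, which implies $\ord_{\gamma_j}(f-c_i)\geq m_j+n_j$.

The number $B_q\cdot\Gamma$ is the sum of the orders of the ideal (\ref{eqn:ideal}) on the branches of $\Gamma$. Since $\pi_\ast\Gamma=N\dv(f_x)$, we obtain, with $\beta\coloneqq\min\{\alpha_i,\frac12\}$,
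$$B_q\cdot\Gamma=N\sum_j\min\{m_j,\ \alpha_i\ord_{\gamma_j}(f-c_i)\}\geq N\beta\sum_j(m_j+n_j)\geq3\beta N.$$
The assertion follows from $2\beta\geq\alpha_i(2-\alpha_i)$.
\end{proof}

\begin{prop}\label{prop:upper}
The bundle $\kf$ satisfies
$$3\cc_2(\kf)-\cc_1^2(\kf)\leq N\Big((1+\alpha)d^2-3\sum_{i=1}^2\alpha_i(2-\alpha_i)\,\delta(f,c_i)\Big).$$
\end{prop}

\begin{proof}
Write $M=M_0-\sum_{q\in\Theta}B_q$. The divisors $B_q$ are orthogonal to each other, to $L$, and to $M_0$. By (\ref{eqn:ML}) and the Hodge index theorem, $M_0^2\leq(M\cdot L)^2/L^2\leq d^2N$. Hence, Lemma \ref{lem:degenerate} gives
$$2M^2\leq2d^2N-3N\sum_{i=1}^2\alpha_i(2-\alpha_i)\,|\Theta_i|.$$
Next, $-2M\cdot L-L^2\leq0$ by (\ref{eqn:ML}). As $\Phi$ is nef, $\Phi\cdot(M-2L)\leq d\,\Phi\cdot L\leq d^2N$ by (\ref{eqn:numbers}). Insert these estimates and the value of $\ell$ into (\ref{eqn:defect}), using $\alpha\geq1$.
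\end{proof}

\subsection{}\label{sec:Miyaoka} For the lower bound we need the following form of the Bogomolov--Miyaoka--Yau inequality, see \cite[Thm.\ 1.1 \& Rem.\ 4.18]{Mi1} and also \cite{Mi2}.

\begin{thm}[Miyaoka]\label{thm:Miyaoka}
Let $Z$ be a smooth complex projective surface and let $D\subset Z$ be a simple normal crossing divisor. If $\mathcal E\subset\Omega^1_Z(\log D)$ is a locally free subsheaf of rank two with big determinant, then $\cc_1^2(\mathcal E)\leq3\cc_2(\mathcal E)$.
\end{thm}

The determinant of $\kf$ need not be big. However, when it is not, an elementary estimate suffices.

\begin{prop}\label{prop:lower}
One has $3\cc_2(\kf)-\cc_1^2(\kf)\geq-6dN$.
\end{prop}

\begin{proof}
Put $C\coloneqq\cc_1(\kf)$. From \ref{sec:RR}, (\ref{eqn:numbers}), (\ref{eqn:ML}), and $1\leq\alpha\leq2$ we get
\begin{equation}\label{eqn:CL}
-N\leq C\cdot L\leq(2d-2)N.
\end{equation}

Assume first that $C^2>N$. The Hodge index theorem gives $(C\cdot L)^2>N^2$ and then (\ref{eqn:CL}) forces $C\cdot L>0$. Hence, $C$ is big. By \ref{sec:log}, Theorem \ref{thm:Miyaoka} applies to $\rho^\ast\kf$ and shows $3\cc_2(\kf)-C^2\geq0$.

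Assume now that $C^2\leq N$. For constants $(b_1,b_2)\ne(0,0)$ the form $b_1\,\dd x+b_2\,\dd y$ is a global section of $\kf(L)$. It vanishes at a point of $W\setminus S$ exactly when $(b_1,b_2,0)$ spans the fibre of the subbundle $\ko_W(-M)\subset\kn$. Such a point lies on the curve in $W\setminus S$ where the third component of $\ko_W(-M)\to\kn$ vanishes. On this curve the first two components define a morphism to $\PP^1$, and the zeros in question form its fibre over $[b_1:b_2]$. So for general $b_1,b_2$ the section has only finitely many zeros on $W$. Therefore,
$$0\leq\cc_2(\kf(L))=\cc_2(\kf)+C\cdot L+N.$$
With (\ref{eqn:CL}) this yields $3\cc_2(\kf)-C^2\geq-3(2d-1)N-N\geq-6dN$.
\end{proof}

\section{Two levels and separated variables}\label{sec:proofs}

\subsection{} We can now prove Theorem \ref{thm:weights}. For $d\leq1$ there are no isolated critical points, so let $d\geq2$. By continuity, it is enough to treat rational weights $0<\alpha_i<1$ with $\alpha=\alpha_1+\alpha_2\geq1$. For those, Propositions \ref{prop:upper} and \ref{prop:lower} give
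\begin{equation}\label{eqn:error}
3\sum_{i=1}^2\alpha_i(2-\alpha_i)\,\delta(f,c_i)\leq(1+\alpha)d^2+6d.
\end{equation}

The linear term is removed by the classical trick of substituting powers of the coordinates. After a translation, no isolated critical point of $f$ lies on a coordinate axis. Then $f_m\coloneqq f(x^m,y^m)$ has degree $md$ and $\delta(f_m,c_i)\geq m^2\delta(f,c_i)$. Apply (\ref{eqn:error}) to $f_m$, divide by $m^2$, and let $m$ tend to infinity.\qed

\subsection{} For equal weights $\alpha_1=\alpha_2=t\in[\frac12,1]$, Theorem \ref{thm:weights} becomes
\begin{equation}\label{eqn:equal}
\delta(f,c_1)+\delta(f,c_2)\leq\frac{1+2t}{3t(2-t)}\,d^2.
\end{equation}
The right hand side is minimal when $t^2+t=1$. There, $1+2t=\sqrt5$ and $t(2-t)=\frac12\sqrt5\,(3-\sqrt5)$, so the coefficient of $d^2$ is $\frac16(3+\sqrt5)$. This proves Theorem \ref{thm:main}.\qed

\subsection{} Let us turn to Corollary \ref{cor:appl}. In (i), denote by $k_c$ the number of critical points of $g$ with value $c$. Then $k_c\leq d/2$ and $\sum_ck_c\leq d$. The number of isolated singular points of the surface is $\sum_ck_c\,\delta(f,c)$. If $c_1\ne c_2$ are the levels with the two largest values of $\delta(f,c)$, then
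$$\sum_ck_c\,\delta(f,c)\leq\frac d2\,\big(\delta(f,c_1)+\delta(f,c_2)\big),$$
and Theorem \ref{thm:main} applies.

In (ii) we have $\delta(f,0)=d(d-1)/2$. Give the level $0$ the weight $\frac23$ and the level $c$ the weight $t=\frac13(\sqrt7-1)$. Theorem \ref{thm:weights} then reads
$$3t(2-t)\,\delta(f,c)\leq\big(t+\tfrac13\big)d^2+\tfrac43d.$$
Here, $t+\frac13=\frac13\sqrt7$ and $3t(2-t)=\frac13\sqrt7\,(8-2\sqrt7)>\frac43$. The assertion follows, as $(8-2\sqrt7)^{-1}=\frac1{18}(4+\sqrt7)$.\qed

\subsection{}\label{sec:compare} It is instructive to compare (\ref{eqn:equal}) with the direct applications of the known inequalities. For $t=\frac12$ the constant is $\frac89$. This is also what Miyaoka's bound $\frac49d(d-1)^2$ for nodal surfaces \cite{Mi1} gives when applied to $f(x,y)=T_d(z)$, and it is weaker than Chmutov's.

Langer's inequality \cite[Thm.\ 0.1]{La} allows arbitrary rational weights on a log canonical pair. But even for a general leading form, the closures $C_1,C_2\subset\PP^2$ of two level curves have contact of order $d$ at infinity. So $(\PP^2,tC_1+tC_2)$ is log canonical there only for $2t\leq1+1/d$, which excludes the optimal weight as soon as $d\geq5$. Passing to a model on which $f$ is a morphism removes this restriction. The subsheaf $\kf$ then makes it unnecessary to control the resolution of the boundary or of the non-nodal singularities of $C_1$ and $C_2$.

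\begin{remark}
Put $\nu_i\coloneqq\delta(f,c_i)/d^2$ and assume $1/\nu_1+1/\nu_2\leq6$. The best weights in Theorem \ref{thm:weights} are then $\alpha_i=1-1/(6\nu_i)$, and they give
$$\frac{(6\nu_1-1)^2}{12\nu_1}+\frac{(6\nu_2-1)^2}{12\nu_2}\leq1.$$
For the folding polynomials, $(\nu_1,\nu_2)$ tends to $(\frac12,\frac13)$ and the left hand side tends to $\frac{11}{12}$. Thus, no choice of weights proves Chmutov's conjecture, not even for complex line arrangements. We do not know whether the constant in Theorem \ref{thm:main} can be approached.
\end{remark}

\end{document}
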